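\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\mbA}{\mathbb{A}}
\newcommand{\mbC}{\mathbb{C}}
\newcommand{\mbP}{\mathbb{P}}
\newcommand{\mbQ}{\mathbb{Q}}
\newcommand{\mbR}{\mathbb{R}}
\newcommand{\mbZ}{\mathbb{Z}}
\newcommand{\mfa}{\mathfrak{a}}
\newcommand{\mfb}{\mathfrak{b}}
\newcommand{\mfc}{\mathfrak{c}}
\newcommand{\mfp}{\mathfrak{p}}
\newcommand{\mfq}{\mathfrak{q}}
\newcommand{\step}[1]{\medskip\noindent\underline{\textbf{STEP #1}}\ \ }
\DeclareMathOperator{\mld}{mld}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Supp}{Supp}
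\DeclareMathOperator{\Span}{Span}
\DeclareMathOperator{\coeff}{coeff}
\DeclareMathOperator{\divi}{div}

\title[Discreteness of log discrepancies]
{On the discreteness of log discrepancies on varieties with fixed Gorenstein index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Nakamura's theorem that the log discrepancies of log canonical pairs
form a discrete set once the dimension, the Gorenstein index and a finite set of exponents are fixed.
We show that a perturbation which raises some exponents and lowers others can be realized on
$X \times \mbA^1$ by raising the coefficient of a single effective divisor.
As a result, only ordinary log canonical thresholds are needed.
We also give a short proof of the one property of their accumulation points that we use.
\end{abstract}

\maketitle

\section{Introduction}

The minimal log discrepancy (mld) is the invariant of singularities through which Shokurov
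proposed to approach the termination of flips.
By \cite{Shokurov}, termination follows from the lower semi-continuity of mld's together with
the conjecture below. As usual, ACC and DCC denote the ascending and the descending chain condition.

\begin{conj}[ACC conjecture]\label{conj:ACC}
The mld's at closed points of log pairs of a fixed dimension, with coefficients in a fixed DCC set,
form an ACC set.
\end{conj}

For a finite set of coefficients, Kawakita \cite{Kawakita} proved more when the variety is fixed:
the set of all log discrepancies of log canonical (lc) pairs is then discrete.
Nakamura showed that it is enough to fix the dimension and the Gorenstein index.
Our aim is to give a simpler proof of his theorem.

\begin{thm}[{Nakamura \cite[Theorem 1.2]{Nakamura}}]\label{thm:main}
Let $d$ and $r$ be positive integers and let $I \subset [0,+\infty)$ be a finite set.
Let $P(d,r)$ be the class of lc pairs $(X,\mfa)$ with $\dim X = d$ and $rK_X$ Cartier,
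where $\mfa$ is an $\mbR$-ideal sheaf. Then
\[
B(d,r,I) := \{ a_E(X,\mfa) \mid
\text{$(X,\mfa) \in P(d,r)$, $\mfa \in I$, $E$ is a divisor over $X$} \}
\]
is discrete in $\mbR$, that is, it meets every bounded interval in a finite set.
\end{thm}

\begin{cor}[{\cite[Corollary 1.3]{Nakamura}}]\label{cor:main}
The numbers $\mld_x(X,\mfa)$, where $(X,\mfa) \in P(d,r)$, $\mfa \in I$ and $x \in X$ is a closed point,
form a discrete subset of $\mbR$.
\end{cor}

Nakamura deduces from this the ACC for canonical threefold pairs with coefficients in a finite set
\cite[Corollary 1.5]{Nakamura}.
The bound $\mld_x(X) \le d$ in the recent preprint \cite{Landi}, which we do not use,
makes the set in Corollary \ref{cor:main} finite.

As in \cite{Kawakita} and \cite{Nakamura}, the discreteness comes from a uniform perturbation of
irrational exponents. The next statement is \cite[Theorem 4.1]{Nakamura} written without coordinates.

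\begin{thm}\label{thm:perturb}
Let $d$ be a positive integer, let $r_1,\dots,r_c$ be positive real numbers, and let
$\varphi : \Span_{\mbQ}(1,r_1,\dots,r_c) \to \mbQ$ be a $\mbQ$-linear map with $\varphi(1)=0$.
Then there is $\epsilon>0$, depending only on these data, with the following property.
If $(X,\prod_i \mfa_i^{r_i})$ is a $d$-dimensional lc pair, then so is
$(X,\prod_i \mfa_i^{r_i+\epsilon\varphi(r_i)})$.
\end{thm}

When no $\varphi(r_i)$ is negative, this concerns the accumulation points of ordinary
log canonical thresholds, which were determined by Hacon, M\textsuperscript{c}Kernan and Xu
\cite[Theorem 1.11]{HMX2}. In general both signs occur.
For this reason Nakamura introduces thresholds of non-effective divisors and reworks the argument of
\cite{HMX2} for them, in eleven steps involving four different minimal model programs
\cite[Proposition 3.10]{Nakamura}.
The later treatments known to us either quote his result, as in the construction of uniform
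lc rational polytopes \cite[Section 5]{HLS}, or adapt his method, as for generalized pairs \cite{Chen}.

Our main observation is that the negative signs disappear in one dimension higher.
Let $y$ be the coordinate on $\mbA^1$. We compare
\[
\mfb\,\mfp^{t}\,\mfq^{\delta-t} \ \text{ on } X
\qquad\text{with}\qquad
\mfb\,(\mfp+y\mfq)^{\delta}\,(y)^{1-\delta+t} \ \text{ on } X\times\mbA^1 .
\]
On the left, $t$ moves two exponents in opposite directions.
On the right, it only raises the coefficient of $\{y=0\}$.
Nevertheless, if we start from a value of $t$ for which the first pair is lc and let $t$ grow,
the two pairs stop being lc at the same moment (Lemma \ref{lem:product}).
The proof consists of one inequality and one weighted blow-up.

Theorem \ref{thm:main} thus becomes an elementary consequence of \cite[Theorem 1.11]{HMX2}.
However, we do not rely on that theorem: we prove the part we need (Theorem \ref{thm:threshold}).
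The deep results we quote are those also quoted in \cite{Nakamura}, namely the minimal model program
of \cite{BCHM} and the ACC and boundedness theorems of \cite{HMX, HMX2}.
No result of \cite{Nakamura} is used.

The strategy for Theorem \ref{thm:threshold} is that of M\textsuperscript{c}Kernan--Prokhorov \cite{MP}
and \cite[Section 11]{HMX2}. We shorten it by replacing the case analysis with a single lower bound for
log discrepancies, modelled on the proof of the volume bound in \cite[Section 6]{HMX2}.
The passage from perturbation to discreteness is Kawakita's idea, and we only remove the induction from it.
Perturbations by $\mbQ$-linear maps also appear in \cite{CGN}.
Adding a variable is a familiar device in the study of thresholds,
but we have not found Lemma \ref{lem:product} or this use of it in the literature.

Section \ref{section:pre} states the quoted results.
Section \ref{section:threshold} treats ordinary thresholds.
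Section \ref{section:perturb} contains the construction on $X\times\mbA^1$ and the proof of
Theorem \ref{thm:perturb}, and Section \ref{section:main} completes the proof of Theorem \ref{thm:main}.

\subsection*{Notation and convention}
The ground field is $\mbC$, and ideal sheaves are non-zero.
\begin{itemize}
\item The notation $D \in I$ (resp.\ $\mfa \in I$) means that $I$ contains every non-zero coefficient of the
$\mbR$-divisor $D$ (resp.\ every exponent of the $\mbR$-ideal sheaf $\mfa$).
\item For $J \subset (0,+\infty)$, we let $J_+$ be the set of finite sums of elements of $J$,
with repetitions allowed and including the empty sum $0$.
\end{itemize}

\section{Preliminaries}\label{section:pre}

\subsection{Log discrepancies}
Our terminology follows \cite{KM}.
A \textit{log pair} $(X,\Delta)$ has $X$ normal, $\Delta \ge 0$ and $K_X+\Delta$ $\mbR$-Cartier.
An \textit{$\mbR$-ideal sheaf} is a finite formal product $\mfa=\prod_i\mfa_i^{r_i}$ of ideal sheaves with
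positive real exponents.
A \textit{divisor over $X$} is a prime divisor $E$, exceptional or not, on a normal variety $Y$ with a proper
birational morphism $\pi:Y\to X$. We put $\ord_E\mfa := \sum_i r_i\ord_E\mfa_i$ and
\[
a_E(X,\Delta,\mfa) := 1+\coeff_E\big(K_Y-\pi^*(K_X+\Delta)\big)-\ord_E\mfa ,
\]
omitting $\Delta$ or $\mfa$ when it is trivial.
In particular, the notation $(X,\mfa)$ presupposes that $X$ is $\mbQ$-Gorenstein.
We identify two $\mbR$-ideal sheaves which have the same order along every $E$.

The triple is \textit{lc} (resp.\ \textit{klt}) if all the $a_E$ are non-negative (resp.\ positive).
Both conditions can be tested on a single log resolution.
For a closed point $x$, the number $\mld_x(X,\Delta,\mfa)$ is the infimum of the $a_E$ over the divisors with
center $x$. It is attained when the triple is lc.

\subsection{Extraction of divisors and Mori fiber spaces}

\begin{thm}\label{thm:extraction}
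Let $(X,\Omega)$ be a quasi-projective lc pair.
\begin{enumerate}
\item There is a \emph{dlt modification}: a projective birational morphism $\pi:Y\to X$ with $Y$
$\mbQ$-factorial and klt, $(Y,\Omega_Y)$ dlt and $K_Y+\Omega_Y=\pi^*(K_X+\Omega)$,
where $\Omega_Y$ is the strict transform of $\Omega$ plus the reduced exceptional divisor.
\item Suppose that $X$ is $\mbQ$-factorial and klt, and that $a_E(X,\Omega)<1$.
Then there is a projective birational morphism $\pi:Y\to X$ with $Y$ $\mbQ$-factorial and klt, such that
$E$ is a divisor on $Y$ and no other divisor is contracted by $\pi$.
\end{enumerate}
\end{thm}
\begin{proof}
Part (1) is \cite[Theorem 10.4]{Fujino}.
For (2), take $Y=X$ if $E$ lies on $X$. Otherwise apply \cite[Corollary 1.4.3]{BCHM} to the klt pair
$(X,(1-\lambda)\Omega)$ with $0<\lambda\ll1$.
\end{proof}

Let $X'\to Z$ be a Mori fiber space with $X'$ $\mbQ$-factorial.
We write $\deg D$ for the intersection number of an $\mbR$-divisor $D$ with a fixed contracted curve.
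As $\rho(X'/Z)=1$, the divisor $D$ is ample (resp.\ numerically trivial) over $Z$ exactly when
$\deg D>0$ (resp.\ $\deg D=0$). Restriction to a general fiber shows that effective divisors have
non-negative degree and big divisors have positive degree.

\begin{lem}\label{lem:MMP}
Let $X$ be a projective $\mbQ$-factorial klt variety, let $(X,\Omega)$ be lc with $K_X+\Omega\equiv0$,
and let $0\le D\le\Omega$ with $D\ne0$.
Then there are a birational contraction $X\dashrightarrow X'$ to a projective $\mbQ$-factorial klt variety
and a Mori fiber space $X'\to Z$ such that $\deg D'>0$, where primes denote push-forwards.
Moreover $(X',\Omega')$ is lc, and $L\equiv0$ implies $L'\equiv0$ for any $\mbR$-divisor $L$ on $X$.
\end{lem}
\begin{proof}
Take an ample $\mbQ$-divisor $A$ so small that $A-D$ is not pseudo-effective.
For $0<\lambda\ll1$, the pair $(X,(1-\lambda)(\Omega-D))$ is klt and $A+\lambda(\Omega-D)$ is ample.
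Hence there is a klt pair $(X,\Gamma)$ with $\Gamma\sim_{\mbR}\Omega-D+A$, so that $K_X+\Gamma\equiv A-D$.
By \cite[Corollary 1.3.3]{BCHM}, a projective $\mbQ$-factorial klt pair with $K_X+\Gamma$ not pseudo-effective
has a minimal model program ending with a Mori fiber space $X'\to Z$.
By the negativity lemma, a numerically trivial $L$ and its push-forward $L'$ have the same pull-back to a
common resolution. This gives the last sentence of the lemma. It also gives
$\deg(A'-D')=\deg(K_{X'}+\Gamma')<0$, and $\deg A'>0$ since $A'$ is big.
\end{proof}

\subsection{ACC and boundedness}

\begin{thm}[{\cite[Theorems 1.1 and 1.5]{HMX2}}]\label{thm:ACC}
Fix $n\in\mbZ_{>0}$ and a DCC set $\Phi\subset(0,1]$.
\begin{enumerate}
\item The log canonical thresholds of $\mbR$-Cartier divisors $\Gamma\in\Phi$ on lc varieties of dimension at
most $n$ satisfy the ACC.
\item Only finitely many numbers occur as coefficients of projective lc pairs $(X,\Gamma)$ with
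$\dim X\le n$, $\Gamma\in\Phi$ and $K_X+\Gamma\equiv0$.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor:gap}
For $n$ and $\Phi$ as above there is $\eta\in(0,1)$ with the following property.
Suppose that $\dim X\le n$, that $\Gamma\in\Phi$ is $\mbR$-Cartier, and that $(X,\lambda\Gamma)$ is lc,
where $1-\eta\le\lambda<1$. Then:
\begin{enumerate}
\item $(X,\Gamma)$ is lc.
\item If $X$ is projective and $\lfloor\Gamma\rfloor\ne0$, then $K_X+\lambda\Gamma\not\equiv0$.
\end{enumerate}
\end{cor}
\begin{proof}
An ACC set misses $[1-\eta,1)$ for small $\eta$, which gives (1).
If (2) failed for a strictly increasing sequence $\lambda_i\to1$, then every $\lambda_i$ would occur as a
coefficient, contrary to Theorem \ref{thm:ACC} (2) for the DCC set $\bigcup_i\lambda_i\Phi$.
\end{proof}

\begin{thm}[Hacon, M\textsuperscript{c}Kernan, Xu]\label{thm:bounded}
Fix $n\in\mbZ_{>0}$, a finite set $\Phi_0\subset(0,1]$ and $\eta,v>0$.
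The $n$-dimensional projective $\mbQ$-factorial log pairs $(X,\Gamma)$ such that
\begin{itemize}
\item $\Gamma\in\Phi_0$, all log discrepancies of $(X,\Gamma)$ exceed $\eta$, and
\item $K_X+\Gamma$ is ample with $(K_X+\Gamma)^n\le v$
\end{itemize}
form a bounded family. In particular, they carry very ample divisors $H$ for which
$(\Supp\Gamma)\cdot H^{n-1}$ is uniformly bounded.
\end{thm}
\begin{proof}
By \cite[Theorem 1.3]{HMX2}, the system $|\lfloor m(K_X+\Gamma)\rfloor|$ is birational for a fixed $m$.
Together with the volume bound, this gives log birational boundedness by
\cite[Lemmas 2.3.4, 2.4.2 and Theorem 3.1]{HMX}.
(To apply these, lower the irrational coefficients to nearby rational numbers, which does not change
$\lfloor m\Gamma\rfloor$.)
Boundedness now follows from \cite[Theorem 1.6]{HMX2}.
\end{proof}

\section{Accumulation points of ordinary thresholds}\label{section:threshold}

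In this section we prove the following theorem. The later sections use nothing else from it.

\begin{thm}\label{thm:threshold}
Fix $n\in\mbZ_{>0}$, a finite set $J\subset(0,+\infty)$ and a positive real number
$\theta\notin V:=\Span_{\mbQ}(J\cup\{1\})$. Then there is $\epsilon>0$ with the following property.
Let $X$ be a $\mbQ$-Gorenstein normal variety of dimension $n$, let $M$ be an effective Cartier divisor, and let
$\mfc\in J$ be an $\mbR$-ideal sheaf. If $(X,\theta M,\mfc)$ is lc, then so is $(X,(\theta+\epsilon)M,\mfc)$.
\end{thm}

Rewriting each factor $\mfc_j^{c_j}$ of $\mfc$ as $(\mfc_j^l)^{c_j/l}$ for a fixed large $l$, and then enlarging
$J$, we may and do assume that $1\in J\subset(0,1]$.

\begin{defi}\label{defi:admissible}
Let $(X,B)$ be a log pair, let $M$ be an effective $\mbQ$-Cartier $\mbQ$-divisor, and put $\Delta(t):=B+tM$.
We call $(X,\Delta(t))$ \textit{admissible} if $(X,\Delta(\theta))$ is lc and every coefficient of $\Delta(t)$
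has the form
\begin{equation}\label{eq:coeff}
\frac{m-1+f+kt}{m},\qquad m\in\mbZ_{>0},\quad f\in J_+,\quad k\in\mbZ_{\ge0}.
\end{equation}
\end{defi}

Log canonicity forces $f+k\theta\le1$, so only finitely many $(f,k)$ occur. This has two consequences.
First, the non-zero coefficients of $\Delta(\theta)$ lie in a fixed DCC set $\Phi\subset(0,1]$.
Second, since $f+k\theta\ne1$ for $k>0$, there is a fixed $\epsilon_0\in(0,\theta)$ such that
\begin{equation}\label{eq:less}
f+k(\theta+\epsilon_0)<1\quad\text{whenever $k>0$.}
\end{equation}

Admissibility passes to the general fiber of a contraction, by generic smoothness.
It is also preserved by adjunction, by the following standard computation (cf.\ \cite[Lemma 4.4]{MP}).

\begin{lem}\label{lem:adjunction}
Let $(X,\Delta(t))$ be admissible with $X$ $\mbQ$-factorial, and let $S$ be the normalization of a component with
constant coefficient $1$. Write $(K_X+\Delta(t))|_S=K_S+\Delta_S(t)$ by adjunction.
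Then $(S,\Delta_S(t))$ is admissible, and $\Delta_S(t)=\Delta_S(0)+tM|_S$.
\end{lem}
\begin{proof}
Only the form of the coefficients needs to be checked.
By \cite[16.6 and 16.7]{Kollars}, each of them is either $1$ or $(l-1+\sigma(t))/l$, where $l\in\mbZ_{>0}$ and
$\sigma(t)$ is a sum of coefficients of $\Delta(t)$, possibly with repetitions.
Here $\sigma(\theta)\le1$, as $(S,\Delta_S(\theta))$ is lc.
A summand with $m\ge2$ is larger than $\frac12$ at $\theta$ unless it is the constant $\frac12$.
So either $\sigma=\frac12+\frac12$, or at most one summand has $m\ge2$.
In both cases $\sigma(t)$ has the form \eqref{eq:coeff}, and hence so does $(l-1+\sigma(t))/l$.
\end{proof}

We prove a local and a global statement together.

\begin{prop}\label{prop:key}
For each $n\ge1$, the following hold for all sufficiently small $\epsilon>0$ and all admissible pairs
$(X,\Delta(t)=B+tM)$ of dimension at most $n$, the bound on $\epsilon$ depending only on $n$, $J$ and $\theta$.
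\begin{itemize}
\item[$(L_n)$] $(X,\Delta(\theta+\epsilon))$ is lc.
\item[$(G_n)$] If $X$ is projective and $K_X+\Delta(s)\equiv0$ for some $s\in[\theta,\theta+\epsilon]$, then $M=0$.
\end{itemize}
\end{prop}

\begin{proof}
We use induction on $n$. The statement $(L_1)$ follows from \eqref{eq:less}.

\step{1}We prove $(G_1)$.

If it fails, there are admissible pairs $(\mbP^1,\Delta_i(t))$ with $M_i\ne0$ and $\deg\Delta_i(s_i)=2$,
where $s_i\in[\theta,\theta+\epsilon_0]$ tends to $\theta$.
Each $\Delta_i(t)$ has at most $2/\min\Phi$ components. So, along a subsequence,
\[
\deg\Delta_i(t)=\sum_{j=1}^{l}\Big(1-\frac{g_j(t)}{m_{ij}}\Big),\qquad g_j(t)=1-f_j-k_jt,
\]
where $l$ and $g_j$ do not depend on $i$, and $m_{ij}$ is non-decreasing in $i$.
Put $\mu_j:=\lim_i1/m_{ij}\in\mbQ$.
The affine function $\ell(t):=\sum_j(1-\mu_jg_j(t))$ has constant term in $V$ and rational slope
$\sum_j\mu_jk_j$, and $\ell(\theta)=2$.
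As $\theta\notin V$, the slope is zero. Thus $\mu_j=0$ whenever $k_j>0$, and
\[
0=\ell(s_i)-\deg\Delta_i(s_i)=\sum_j\Big(\frac1{m_{ij}}-\mu_j\Big)g_j(s_i).
\]
The terms with $k_j=0$ are non-negative, and those with $k_j>0$ are positive by \eqref{eq:less}.
This contradicts $M_i\ne0$.

\medskip
From now on, let $n\ge2$ and fix $\epsilon\in(0,\epsilon_0]$ for which $(G_{n-1})$ holds.

\step{2}We prove $(L_n)$ for this $\epsilon$.

Suppose that $(X,\Delta(\theta+\epsilon))$ is not lc. We may assume that $X$ is affine.
Let $s\in[\theta,\theta+\epsilon)$ be the largest number for which $(X,\Delta(s))$ is lc, and let $\pi:Y\to X$ be a
dlt modification of this pair.
Let $\Delta_Y(t)=B_Y+tM_Y$ be the strict transform of $\Delta(t)$ plus the reduced exceptional divisor.
Then $(Y,\Delta_Y(t))$ is admissible.

Write $\pi^*M=M_Y+T$ with $T\ge0$ exceptional.
By \eqref{eq:less}, the components of $M_Y$ have coefficients in $(0,1)$ in the dlt boundary $\Delta_Y(s)$.
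So $(Y,\Delta_Y(s)+\lambda M_Y)$ is lc for small $\lambda>0$, whereas $(Y,\Delta_Y(s)+\lambda\pi^*M)$ is not.
Hence $T\ne0$.

In this paragraph we identify divisors with their supports.
The fiber over any point of $\pi(T)$ is connected, lies in $M_Y\cup T$, and meets both $M_Y$ and $T$.
Therefore $\pi(M_Y\cap T)=\pi(T)$.
Choose a component $S$ of $T$ with $\dim\pi(M_Y\cap S)=\dim\pi(T)$. Then $\pi(M_Y\cap S)=\pi(S)$.

The divisor $S$ is normal, since the pair is dlt.
Apply Lemma \ref{lem:adjunction} to $S$, and restrict to a general fiber $F$ of the Stein factorization of
$S\to\pi(S)$. We obtain a projective admissible pair of dimension at most $n-1$ with $K_F+\Delta_F(s)\equiv0$ and
$M_Y|_F\ne0$. This contradicts $(G_{n-1})$.

\step{3}We begin the proof of $(G_n)$ by reducing to Picard number one.

Let $(X,\Delta(t))$ be a projective admissible pair of dimension $n$ with $M\ne0$ and
\[
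K_X+\Delta(s)\equiv0,\qquad \theta\le s<\theta+\epsilon/2.
\]
We will show that $s$ lies in a finite subset of $V$ which does not depend on the pair.
Since $\theta\notin V$, this proves $(G_n)$ for a smaller $\epsilon$.

By $(L_n)$, the pair $(X,\Delta(s))$ is lc. Passing to a dlt modification as in STEP 2,
we may assume that $X$ is $\mbQ$-factorial and klt.
By Lemma \ref{lem:MMP} with $\Omega=\Delta(s)$ and $D=sM$, we may further assume that there is a Mori fiber space
$X\to Z$ with $\deg M>0$. The new pair is admissible because $\Delta(\theta)\le\Delta(s)$.
If $\dim Z>0$, the general fiber contradicts $(G_{n-1})$.
Hence $\rho(X)=1$, and both $M$ and $-K_X$ are ample.

\step{4}Let $\eta$ be given by Corollary \ref{cor:gap} for $n$ and $\Phi$. We prove the following.
\begin{quote}
$(*)$ \ \textit{If $(X,\Omega)$ is lc, $K_X+\Omega\equiv0$ and $\Omega\ge(1-\eta)\Delta(\theta)$, then all
log discrepancies of $(X,\Omega)$ exceed $\eta$.}
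\end{quote}

Suppose that $a_E(X,\Omega)\le\eta$. Take $\pi:Y\to X$ as in Theorem \ref{thm:extraction} (2), and write
$K_Y+\Omega_Y=\pi^*(K_X+\Omega)$.
Let $\Gamma(t)=\Gamma(0)+tN$ be obtained from the strict transform of $\Delta(t)$ by setting the coefficient of $E$
equal to $1$. With $a:=a_E(X,\Delta(s))\ge0$, we have
\begin{equation}\label{eq:Y}
\Omega_Y\ge(1-\eta)\Gamma(\theta),\qquad K_Y+\Gamma(s)\equiv aE.
\end{equation}
Lemma \ref{lem:MMP}, applied to $\Omega_Y$ and $D=(1-\eta)E$, gives $Y\dashrightarrow Y'$ and a Mori fiber space
$Y'\to Z'$ with $\deg E'>0$. Let $F$ be a general fiber, and put
\[
h(t):=\deg\big(K_{Y'}+\Gamma'(t)\big).
\]

By \eqref{eq:Y}, the pair $(Y',(1-\eta)\Gamma'(\theta))$ is lc.
So $(Y',\Gamma'(t))$ is admissible by Corollary \ref{cor:gap} (1).
By \eqref{eq:Y} again, $K_{Y'}+(1-\eta)\Gamma'(\theta)$ has non-positive degree.
If $h(\theta)>0$, we would get $K_F+\lambda\Gamma'(\theta)|_F\equiv0$ for some $\lambda\in[1-\eta,1)$.
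As $E'|_F\ne0$, this is excluded by Corollary \ref{cor:gap} (2). Therefore
\[
h(\theta)\le0\le a\deg E'=h(s),
\]
and $h(s')=0$ for some $s'\in[\theta,s]$.

Next we check that the slope $\deg N'$ of $h$ is positive. If $a>0$, this is clear from the last display.
If $a=0$, then $\ord_EM=0$, because $(X,\Delta(\theta+\epsilon))$ is lc by $(L_n)$.
Then $N=\pi^*M$ is big, so $N'$ is big and $\deg N'>0$.

If $\dim Z'>0$, the restriction of $(Y',\Gamma'(t))$ to $F$ now contradicts $(G_{n-1})$ at $s'$.
If $Z'$ is a point, then $K_{Y'}+\Gamma'(s')\equiv0$ and $N'$ is ample.
Since $\dim E'=n-1\ge1$, the pair induced on the normalization of $E'$ by Lemma \ref{lem:adjunction}
contradicts $(G_{n-1})$. This proves $(*)$.

\step{5}We show that the pairs are bounded, and finish the proof.

Apply $(*)$ to $\Omega=\Delta(s)$. All log discrepancies of $(X,\Delta(s))$ exceed $\eta$.
In particular $m<1/\eta$ in \eqref{eq:coeff}, so the coefficients of $\Delta(t)$ belong to a fixed finite set of
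functions.

We also have $(-K_X)^n\le(n/\eta)^n$. Otherwise some effective $\Theta\sim_{\mbQ}-K_X$ has multiplicity greater
than $n/\eta$ at a smooth point \cite[Proposition 1.1.31]{Laz}.
The pair $(X,(1-\lambda)\Delta(s)+\lambda\Theta)$ is then klt for $\lambda=0$ and not lc for $\lambda=\eta$.
So it is lc but not klt for some $\lambda\in(0,\eta)$, contrary to $(*)$.

Put $u:=\theta+\epsilon/2$. The divisor $K_X+\Delta(u)\equiv(u-s)M$ is ample.
Its volume is at most $(n/\eta)^n$, since $(u-s)M\le\Delta(s)\equiv-K_X$.
By $(L_n)$, every divisor $E$ over $X$ satisfies
\[
2a_E(X,\Delta(u))=a_E(X,\Delta(\theta))+a_E(X,\Delta(\theta+\epsilon))\ge a_E(X,\Delta(s))>\eta .
\]
Theorem \ref{thm:bounded} therefore gives a very ample $H$ with $(\Supp\Delta(u))\cdot H^{n-1}$ uniformly bounded.
It follows that $B\cdot H^{n-1}\in V$ and $M\cdot H^{n-1}\in\mbQ_{>0}$ take only finitely many values.
So does the bounded integer $-K_X\cdot H^{n-1}=\Delta(s)\cdot H^{n-1}$. Hence
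\[
s=-\frac{(K_X+B)\cdot H^{n-1}}{M\cdot H^{n-1}}
\]
lies in a fixed finite subset of $V$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:threshold}]
We may assume that $X$ is affine. Write $\mfc=\prod_j\mfc_j^{c_j}$, let $g_j$ be a general linear combination of
generators of $\mfc_j$, and put $B:=\sum_jc_j\divi(g_j)$.
On a log resolution of $M$ and the $\mfc_j$, the pull-back of $\divi(g_j)$ is the divisor defined by $\mfc_j$ plus a
general member of a free linear system.
Since $c_j\le1$, Bertini's theorem shows that $(X,B+\theta M)$ is lc.
Thus $(X,B+tM)$ is admissible, and $(X,B+(\theta+\epsilon)M)$ is lc by $(L_n)$.
The theorem follows because $\ord_E\mfc\le\ord_EB$ for every $E$.
\end{proof}

\begin{rmk}\label{rmk:shortcut}
Here $(L_n)$ is applied only to $B\in J_+\cap[0,1]$ and an integral divisor $M$.
The thresholds of such pairs lie in $V$, and by \cite[Theorem 1.11]{HMX2} so do their accumulation points.
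Hence they avoid a neighborhood of $\theta$.
A reader willing to quote that theorem can omit Proposition \ref{prop:key}, and with it every use of the
minimal model program in this paper.
\end{rmk}

\section{Perturbation of irrational exponents}\label{section:perturb}

In this section we prove Theorem \ref{thm:perturb}.
Let $X$ be a $\mbQ$-Gorenstein normal variety, let $\mfb$ be an $\mbR$-ideal sheaf, let $\mfp$ and $\mfq$ be ideal
sheaves, and let $0<\delta<1$.
Put $W:=X\times\mbA^1$ and $M:=\{y=0\}$, where $y$ is the coordinate on $\mbA^1$.
We use the same letter for an ideal sheaf on $X$ and for its extension to $W$. Define
\[
\mfa(t):=\mfb\,\mfp^{t}\,\mfq^{\delta-t}\ \text{ on } X\quad(0<t<\delta),
\qquad
\mfc:=\mfb\,(\mfp+y\mfq)^{\delta}\,(y)^{1-\delta}\ \text{ on } W.
\]

\begin{lem}\label{lem:product}
With this notation, the following hold.
\begin{enumerate}
\item If $(X,\mfa(t))$ is lc, then $(W,tM,\mfc)$ is lc.
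\item For every divisor $E$ over $X$ with $\ord_E\mfp>\ord_E\mfq$, there is a divisor $F$ over $W$ such that
$a_F(W,tM,\mfc)=a_E(X,\mfa(t))$ for all $t\in(0,\delta)$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) The product of a log resolution of $(X,\mfa(t))$ with $\mbA^1$ shows that $(W,M,\mfa(t))$ is lc.
Let $F$ be a divisor over $W$. The minimum of two numbers is at most any weighted average of them, so
\[
\delta\ord_F(\mfp+y\mfq)\le t\ord_F\mfp+(\delta-t)(\ord_Fy+\ord_F\mfq).
\]
Adding $\ord_F\mfb+(1-\delta+t)\ord_Fy$ to both sides gives
\[
\ord_F\mfc+t\ord_Fy\le\ord_F\mfa(t)+\ord_Fy .
\]
Hence $a_F(W,tM,\mfc)\ge a_F(W,M,\mfa(t))\ge0$.

(2) Put $p:=\ord_E\mfp$, $q:=\ord_E\mfq$ and $w:=p-q\in\mbZ_{>0}$.
Realize $E$ on a resolution $Y\to X$, and let $x$ be a local equation of $E$ at its generic point.
Let $F$ be the exceptional divisor of the weighted blow-up of $Y\times\mbA^1$ at the generic point of
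$E\times\{0\}$, with weights $\ord_Fx=1$ and $\ord_Fy=w$.
Then $\ord_F$ restricts to $\ord_E$ on $\mbC(X)$, and
\[
a_F(W)=(1+w)+(a_E(X)-1)=a_E(X)+w,\qquad \ord_F(\mfp+y\mfq)=p.
\]
Therefore
\begin{align*}
a_F(W,tM,\mfc)&=a_E(X,\mfb)+w-\delta p-(1-\delta+t)w\\
&=a_E(X,\mfb)-tp-(\delta-t)q=a_E(X,\mfa(t)).\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:perturb}]
We may assume that $\varphi\ne0$ and, after multiplying $\varphi$ by a positive integer, that each
$k_i:=\varphi(r_i)$ is an integer. Put $k_i^{\pm}:=\max\{\pm k_i,0\}$.
Choose a rational number $\delta\in(0,1)$ with $\delta|k_i|<r_i$ for all $i$.
Choose $\theta$ with $\varphi(\theta)=1$. After adding a rational number to $\theta$, we may assume that
$0<\theta<\delta$. The numbers
\[
b_i:=r_i-\theta k_i^+-(\delta-\theta)k_i^-
\]
are positive and satisfy $\varphi(b_i)=0$.
Thus $\varphi$ vanishes on $J:=\{b_1,\dots,b_c,\delta,1-\delta\}$, and so $\theta\notin\Span_{\mbQ}(J\cup\{1\})$.
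Let $\epsilon$ be given by Theorem \ref{thm:threshold} for $d+1$, $J$ and $\theta$.
We may assume that $\theta+\epsilon<\delta$.

Now let $(X,\prod_i\mfa_i^{r_i})$ be lc of dimension $d$. We apply the construction above to
\[
\mfb:=\prod_i\mfa_i^{b_i},\qquad\mfp:=\prod_i\mfa_i^{k_i^+},\qquad\mfq:=\prod_i\mfa_i^{k_i^-},
\]
where $\mfp$ and $\mfq$ are ordinary products of ideals.
Then $\mfa(t)=\prod_i\mfa_i^{r_i+(t-\theta)k_i}$ and $\mfc\in J$.
By Lemma \ref{lem:product} (1), the triple $(W,\theta M,\mfc)$ is lc.
By the choice of $\epsilon$, so is $(W,(\theta+\epsilon)M,\mfc)$.

Let $E$ be a divisor over $X$. If $\ord_E\mfp>\ord_E\mfq$, then $a_E(X,\mfa(\theta+\epsilon))\ge0$ by
Lemma \ref{lem:product} (2). Otherwise
\[
a_E(X,\mfa(\theta+\epsilon))=a_E(X,\mfa(\theta))+\epsilon(\ord_E\mfq-\ord_E\mfp)\ge0 .
\]
Hence $(X,\mfa(\theta+\epsilon))$ is lc.
\end{proof}

\section{Proof of the main theorem and its corollary}\label{section:main}

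\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $r_1,\dots,r_c$ be the non-zero elements of $I$.
Choose a basis $v_0=1,v_1,\dots,v_e$ of $\Span_{\mbQ}(1,r_1,\dots,r_c)$, with dual basis
$\varphi_0,\dots,\varphi_e$. Let $N$ be a common denominator of $1/r$ and all the $\varphi_j(r_i)$.
By convexity, Theorem \ref{thm:perturb} remains true when $\epsilon$ is decreased.
So we can take one $\epsilon>0$ which works for all of $\pm\varphi_1,\dots,\pm\varphi_e$.

Let $a=a_E(X,\mfa)\in B(d,r,I)$. Multiplying together the ideals which have the same exponent, we may write
$\mfa=\prod_{i=1}^c\mfa_i^{r_i}$. Then
\[
a=a_E(X)-\sum_ir_i\ord_E\mfa_i,\qquad a_E(X)\in\tfrac1r\mbZ .
\]
Hence $\varphi_j(a)\in\frac1N\mbZ$ for all $j$. For $j\ge1$ we have
$\varphi_j(a)=-\sum_i\varphi_j(r_i)\ord_E\mfa_i$, so Theorem \ref{thm:perturb} gives
\[
a\pm\epsilon\varphi_j(a)=a_E\Big(X,\prod_i\mfa_i^{r_i\pm\epsilon\varphi_j(r_i)}\Big)\ge0 .
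\]
That is, $|\varphi_j(a)|\le a/\epsilon$.
An upper bound for $a$ thus bounds $\varphi_1(a),\dots,\varphi_e(a)$, and then also
$\varphi_0(a)=a-\sum_{j\ge1}\varphi_j(a)v_j$.
These coordinates lie in $\frac1N\mbZ$ and determine $a$.
So only finitely many elements of $B(d,r,I)$ lie below any given bound.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
The mld of an lc pair is attained by some divisor, so the set in question is contained in $B(d,r,I)$.
\end{proof}

\end{document}
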